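\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Codes above graph capacity without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code over the vertices of a graph can exceed the Shannon capacity if confusable words are tolerated whenever they differ in more than a fraction $\delta$ of the coordinates. Cullina, Dalai and Polyanskiy bounded the rate of such codes for graphs that are both vertex-transitive and edge-transitive. We remove both hypotheses. The general bound uses Szegedy's variant of the Lov\'asz theta function, and it contains theirs as a special case.

We then show that the bound becomes false if the Lov\'asz function is kept. There is a vertex-transitive graph on $243$ vertices whose capacity meets the Lov\'asz bound and which has codes above capacity at every $\delta<1$. Its excess rate is $(1-\delta)^{1+o(1)}$ as $\delta\to1$. Up to a polylogarithmic factor, this matches a second converse, which uses the Lov\'asz function and holds for all graphs.
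\end{abstract}

\section{Introduction}
Let $G$ be a graph with vertex set $V$, $|V|=g$, and at least one edge. The distance $d(x,y)$ between $x,y\in V^n$ is their Hamming distance if $x_i$ and $y_i$ are equal or adjacent for every $i$, and is infinite otherwise. Let $G(n,d)$ be the graph on $V^n$ joining distinct words at distance at most $d$. We study
\[
R^*(G,\delta)=\limsup_{n\to\infty}\frac1n\log\alpha(G(n,\delta n)),\qquad 0\le\delta\le1 .
\]
This function was considered in \cite{DP,CDP}, and in a more general setting in \cite{Dalai}. It has two classical special cases.
\begin{enumerate}
\item $R^*(G,1)$ is the Shannon capacity \cite{Shannon}. It is at most $\log\theta_L(G)$, where $\theta_L$ is the Lov\'asz function \cite{Lovasz}.
\item $R^*(K_q,\delta)$ is the best rate of $q$-ary codes. It is at least $R_{GV}(q,\delta)=\log q-H_q(\delta)$ and at most the exponent $R_{LP}(q,\delta)$ of Delsarte's linear program \cite{Delsarte}. In turn \cite{MRRW}, $R_{LP}(q,\delta)$ is at most
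\[
R_{LP1}(q,\delta)=H_q\Big(\tfrac1q\big(\sqrt{(q-1)(1-\delta)}-\sqrt\delta\big)^2\Big).
\]
\end{enumerate}
Here $H_q(x)=x\log(q-1)-x\log x-(1-x)\log(1-x)$, and $R_{GV}$ and $R_{LP1}$ are set to zero for $\delta\ge1-1/q$. The \emph{Plotkin point} of $G$ is $\inf\{\delta: R^*(G,\delta)=R^*(G,1)\}$.

The main theorem of Cullina, Dalai and Polyanskiy \cite{CDP} states that
\begin{equation}\label{eq:cdp}
R^*(G,\delta)\le\log\theta_L(G)+R_{LP1}\Big(\frac{g}{\theta_L(G)},\delta\Big)
\end{equation}
if $G$ is vertex-transitive and edge-transitive. Their lower bound,
\begin{equation}\label{eq:gv}
R^*(G,\delta)\ge\log\alpha(G)+R_{GV}\Big(\frac{g}{\alpha(G)},\delta\Big),
\end{equation}
needs only vertex-transitivity. For arbitrary graphs, the closest earlier result is \cite[Prop.~3]{DP}. It gives the upper bound $\log\theta_z(G)+R_{LP}(g,\delta)$, where $\theta_z\ge\theta_L$ is Szegedy's function \cite{Szegedy} and the alphabet size is the full number of vertices.

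We prove that every graph satisfies
\begin{equation}\label{eq:A}
R^*(G,\delta)\le\log\theta_z(G)+R_{LP}(\chi_v(G),\delta),
\end{equation}
where $\chi_v$ is the vector chromatic number, and also
\begin{equation}\label{eq:B}
R^*(G,\delta)\le\log\theta_z(G)\quad\text{for }\delta\ge1-\frac{\theta_z(G)}{g}.
\end{equation}
Under the hypotheses of \cite{CDP} one has $\theta_z=\theta_L$ and $\chi_v=g/\theta_L$, so \eqref{eq:A} contains \eqref{eq:cdp}. We state \eqref{eq:A} with $R_{LP}$ because better solutions of Delsarte's program than those of \cite{MRRW} are now known, notably for $q=2$; see \cite{AG,Barg,Salmon}. Any such solution can be used in \eqref{eq:A}.

One would like \eqref{eq:cdp} itself to hold without edge-transitivity. It does not. We construct a vertex-transitive graph $G_0$ with $g=243$ and $\alpha=\theta_L=27$ such that, for some $c>0$ and \emph{every} $\delta<1$,
\begin{equation}\label{eq:C}
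R^*(G_0,\delta)\ge\log27+\frac{c\,(1-\delta)}{\log^{11}\frac{2}{1-\delta}} .
\end{equation}
Bound \eqref{eq:cdp} would place the Plotkin point of $G_0$ at $8/9$, whereas it equals $1$. We know of no earlier example of a graph with Plotkin point $1$.

What remains true with the Lov\'asz function is a bound of Singleton type. For every graph, with $q=\theta_L(\overline G)$,
\begin{equation}\label{eq:D}
R^*(G,\delta)\le\log\theta_L(G)+(1-\delta)\log(q-1),\quad \delta\ge\frac2q .
\end{equation}
By \eqref{eq:C}, the dependence on $1-\delta$ is optimal up to a polylogarithmic factor. We have not been able to close this last gap.

We use the following notation. Logarithms are natural unless a base is shown, and $J$ is the all-ones matrix. A \emph{representation} of $G$ is a real positive semidefinite $V\times V$ matrix $B$ with unit diagonal and $B_{uv}=0$ for distinct nonadjacent $u,v$. It has \emph{value} $t$ if $B\succeq J/t$. In particular, a representation with constant row sums $\lambda>0$ has value $g/\lambda$. The least value of a representation is $\theta_L(G)$, and the least value of an entrywise nonnegative one is $\theta_z(G)$. The number $\chi_v(G)$ is the least $q\ge2$ for which there are unit vectors $e_v$ with $\langle e_u,e_v\rangle\le-1/(q-1)$ on every edge \cite{KMS}. It is known that
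\begin{equation}\label{eq:products}
\theta_z(G)\chi_v(G)\ge g,\qquad \theta_L(G)\theta_L(\overline G)\ge g,
\end{equation}
with equality for vertex-transitive graphs; see \cite{Szegedy}, \cite[Lemma~7]{Acin} and \cite{Lovasz}. For real $q\ge 2$, the Krawtchouk polynomials are given by
\[
\sum_\ell K^{(n)}_\ell(w)z^\ell=(1-z)^w(1+(q-1)z)^{n-w}.
\]

\section{Preview Examples}
If $G$ is regular, with adjacency matrix $A$ and least eigenvalue $\lambda_{\min}$, then $I-A/\lambda_{\min}$ is a nonnegative representation. If $G$ is also edge-transitive, its value is $\theta_L(G)$ \cite[Th.~9]{Lovasz}. Hence $\theta_z=\theta_L$ for all the graphs treated in \cite{CDP}.

Two graphs are named in \cite{CDP} as lying outside the reach of the proof given there: the strong square $C_5^2$ and the complement of the Kneser graph $K_{7,3}$. Both satisfy $\theta_z=\theta_L$, and therefore \eqref{eq:cdp}. For the first, take the tensor square of the optimal representation of $C_5$. For the second, take $B_{ST}=|S\cap T|/3$, which has value $7/3=\theta_L$.

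Combining \eqref{eq:gv} and \eqref{eq:B}, every vertex-transitive graph with $\alpha=\theta_z$ has Plotkin point exactly $1-\alpha/g$. For $C_5^2$ this is $4/5$. A partition of $V$ into $k$ cliques gives a nonnegative representation of value $k$, so \eqref{eq:B} also shows that every perfect graph has Plotkin point at most $1-\alpha/g$.

The picture changes when the optimal representation needs negative entries. Write $|\cdot|$ for Hamming weight. Let $G_0$ be the graph on $\Z_3^2\times\Z_3^3$ in which $(s,h)$ and $(s',h')$ are adjacent if and only if
\begin{equation}\label{eq:G0}
0<|s-s'|<|h-h'| .
\end{equation}
It is a Cayley graph, hence vertex-transitive.

\begin{proposition}\label{prop:theta}
$\alpha(G_0)=\theta_L(G_0)=27$. In particular $R^*(G_0,1)=\log 27$.
\end{proposition}
\begin{IEEEproof}
The set $\{0\}\times\Z_3^3$ is independent. For the upper bound, let the entry of $B$ at a pair with difference $(s,h)$ be
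\[
1,\quad \tfrac18,\quad \tfrac18,\quad -\tfrac1{16}
\]
when $(|s|,|h|)$ is $(0,0)$, $(2,3)$, $(1,2)$, $(1,3)$ respectively, and zero otherwise. The characters of the group diagonalize $B$. A character whose two parts have weights $i$ and $j$ has eigenvalue
\[
1+\tfrac18K^{(2)}_2(i)K^{(3)}_3(j)+K^{(2)}_1(i)\Big(\tfrac18K^{(3)}_2(j)-\tfrac1{16}K^{(3)}_3(j)\Big),
\]
with $q=3$. The required values are
\begin{align*}
K^{(2)}_1&=(4,1,-2), & K^{(3)}_2&=(12,0,-3,3),\\
K^{(2)}_2&=(4,-2,1), & K^{(3)}_3&=(8,-4,2,-1),
\end{align*}
and the eigenvalues are
\[
\begin{array}{c|cccc}
 & j=0&j=1&j=2&j=3\\ \hline
i=0&9&0&0&9/4\\
i=1&0&9/4&0&27/16\\
i=2&0&0&9/4&0
\end{array}
\]
Thus $B$ is a representation with row sums $9$, and it has value $243/9=27$.
\end{IEEEproof}

\section{Achievability bound}
We regard a letter $(s,h)$ of $G_0$ as a gate with input $s$ and output $h$. The encoder chooses $h$ freely, which already yields the rate $\log27$. For two words at finite distance, \eqref{eq:G0} forces differences in the inputs to spread to the outputs. We wire the gates together so that a difference in an additional message spreads to almost all of them.

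A \emph{network} is built from a set of input wires by adding gates one at a time. Each gate reads an ordered pair of existing wires and creates three new ones. A wire may be read by several gates, and some wires are designated as outputs. A \emph{labeling} assigns an element of $\Z_3$ to each wire. It thereby assigns to each gate the letter $(s,h)$, where $s$ lists the labels of the wires read and $h$ those of the wires created.

A labeling is \emph{admissible} if every gate satisfies either $(s,h)=(0,0)$ or $0<|s|<|h|$. Gates of the first kind are called \emph{idle}. In an admissible labeling, a gate that reads two zeros is idle, and any other gate creates at most as many zeros as it reads.

\begin{proposition}\label{prop:code}
Consider a network with $n$ gates and a set $C_0$ of labelings of its inputs. Suppose that every admissible labeling whose input is the difference of two distinct elements of $C_0$ has at most $Z<n$ idle gates. Then $G_0$ has a code of length $n$, size $27^n|C_0|$ and minimum distance at least $n-Z$.
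\end{proposition}
\begin{IEEEproof}
There are $27^n|C_0|$ labelings with input in $C_0$, and each gives a word of length $n$. If two of them give words at finite distance, their difference is admissible, and the distance is the number of gates that are not idle. If their inputs differ, this number is at least $n-Z$. If their inputs agree, all gates are idle by induction on the order of the gates, and the two labelings coincide.
\end{IEEEproof}

For $r\ge3$, an \emph{$r$-spreader} is a chain of $r-2$ gates. The first gate reads two input wires, and each later gate reads two of the three wires created by its predecessor. The $r$ created wires that are not read in the chain are the outputs. Induction along the chain gives the following property of admissible labelings.
\begin{itemize}
\item[(S)] If both inputs are zero, all gates are idle and all outputs are zero. Otherwise no gate is idle, and there are at most as many zero outputs as zero inputs.
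\end{itemize}

\begin{remark}
A spreader imitates a ternary $[r,2,r-1]$ code, although no such code exists for $r>4$: it would need $8-2r$ words of full weight. The negative entry in Proposition~\ref{prop:theta} reflects this. Distance distributions of designs that need not exist play a similar role in Wilson's proof of the Erd\H{o}s--Ko--Rado theorem \cite{Wilson}. The matrix $B$ is modeled on the semidefinite relaxations of homomorphisms in \cite{Cubitt}, and the idea of making such a relaxation operational through an auxiliary graph appears in \cite{Acin}.
\end{remark}

The first stage of the construction makes the fraction of zero wires a small constant.

\begin{proposition}\label{prop:first}
There is $c_0>0$ with the following property. For arbitrarily large $m$ divisible by $2^{25}$, there are a network with $m$ outputs and at most $m$ gates, and a set $C_0$ of input labelings with $\log|C_0|\ge c_0m$, such that every admissible labeling whose input is the difference of two distinct elements of $C_0$ has at most $2^{-25}m$ zero outputs.
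\end{proposition}
\begin{IEEEproof}
Put $r=2^{30}$. Let $\cN_1$ be a single wire, which is both input and output. To obtain $\cN_{j+1}$ from $\cN_j$, add a new input $x$ and, for each output $y$ of $\cN_j$, an $r$-spreader reading $(y,x)$. The outputs of these spreaders are the new outputs. Then $\cN_j$ has $j$ inputs, $r^{j-1}$ outputs and fewer than $r^{j-1}$ gates.

We claim that in an admissible labeling of $\cN_j$ with nonzero input, at most a fraction $(j-1)/r$ of the outputs are zero. This is clear for $j=1$. In $\cN_{j+1}$, if $x\ne0$ then no new spreader reads two zeros. If $x=0$ then $\cN_j$ has nonzero input, so at most a fraction $(j-1)/r$ of the new spreaders read two zeros. By (S), each of the others has at most one zero output. The claim follows.

Now take $N$ disjoint copies of $\cN_{17}$, so that $m=r^{16}N$. Since $3^{17}>2^{26}$, the Gilbert--Varshamov bound gives a code $C_0$ of length $N$ over the alphabet $\Z_3^{17}$, of size exponential in $N$, in which distinct words agree in at most $2^{-26}N$ positions. For a difference of two distinct codewords, the fraction of zero outputs is at most $2^{-26}+16/r=2^{-25}$.
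\end{IEEEproof}

The second stage increases the number of wires while nearly preserving the number of zeros. By (S), that number grows only where two zeros meet. Random wiring makes such meetings rare, by a union bound of the kind used to construct expanders \cite{Pinsker}.

\begin{proposition}\label{prop:block}
Let $m,w,D$ be positive integers with $m$ even and $2^{6D}\le m/w$. There is a network with $m$ inputs, $2^Dm$ outputs and $(2^D-1)m$ gates in which every admissible labeling with at most $w$ zero inputs has at most $4w$ idle gates and at most $5w$ zero outputs.
\end{proposition}
\begin{IEEEproof}
Put $\eta=w/m$. The network has levels $0,\dots,D$, where level $j$ consists of $2^jm$ wires. Level $0$ is the input and level $D$ is the output. For $j<D$, layer $j$ consists of $2^{j-1}m$ copies of the $4$-spreader, whose outputs form level $j+1$. Their input ports are attached to level $j$ by a uniformly random bijection, independently for each $j$. Each spreader has two gates, which gives the stated total.

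Fix a set $S$ of $w$ input wires. Mark the wires of $S$ and, layer by layer, the outputs of every spreader that reads a marked wire. At most $4^jw$ wires of level $j$ are marked, a fraction at most $2^j\eta$. Call a spreader \emph{bad} if it reads two marked wires. Conditionally on the earlier bijections, any $k$ given spreaders of layer $j$ are all bad with probability at most $(2^j\eta)^{2k}$. Give each spreader of layer $j$ the weight $4^j\eta^2$. Then any given set of spreaders is entirely bad with probability at most the product of its weights. As $8^D\le\eta^{-1/2}$, the total weight is
\[
\Lambda=\frac{w\eta}{2}\sum_{j<D}8^j\le\frac{w\sqrt\eta}{14}.
\]
So the probability of having at least $2w$ bad spreaders is at most
\[
\frac{\Lambda^{2w}}{(2w)!}\le\Big(\frac{e\Lambda}{2w}\Big)^{2w}\le\Big(\frac{e^2\eta}{784}\Big)^w .
\]
There are at most $(e/\eta)^w$ choices of $S$, and $e^3<784$. Hence some wiring has fewer than $2w$ bad spreaders for every $S$.

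Fix this wiring and an admissible labeling, and choose $S$ containing all the zero inputs. By (S), every zero wire on every level is marked. Thus fewer than $2w$ spreaders read two zeros. Each of them has two idle gates and turns two zeros into four. The other spreaders have no idle gates and do not increase the number of zeros.
\end{IEEEproof}

\begin{theorem}\label{thm:ach}
There is $c>0$ such that \eqref{eq:C} holds for all $0\le\delta<1$. In particular $G_0$ has Plotkin point $1$ and violates \eqref{eq:cdp} for all $8/9\le\delta<1$.
\end{theorem}
\begin{IEEEproof}
Fix an integer $L\ge1$. Start with the network of Proposition~\ref{prop:first}, and put $m_0=m$, $w_0=2^{-25}m$. Append in series the networks of Proposition~\ref{prop:block} with parameters $(m_i,w_i,D_i)$, $i=0,\dots,k$, where
\begin{gather*}
u_i=\log_2(m_i/w_i),\qquad D_i=\lfloor u_i/6\rfloor,\\
m_{i+1}=2^{D_i}m_i,\qquad w_{i+1}=5w_i .
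\end{gather*}
We stop as soon as $D_0+\dots+D_k\ge L$, and reduce $D_k$ so that the sum equals $L$.

We have $u_0=25$ and, for $i<k$,
\[
u_{i+1}=u_i+D_i-\log_25\ge\tfrac76u_i-4 .
\]
Hence $u_i-24\ge(7/6)^i$, and in particular every $D_i$ is positive. On the other hand $u_k\le25+(L-1)$. So $(7/6)^k\le L$, and $5^k\le L^{11}$ because $(7/6)^{11}>5$.

The number $n$ of gates satisfies $2^{L-1}m\le n\le2^Lm$. Consider an admissible labeling whose input is the difference of two distinct elements of $C_0$. Even if we count all gates of the first stage as idle, the number of idle gates is at most
\[
m+4\sum_{i=0}^kw_i\le m+5^{k+1}w_0<2L^{11}m\le\varepsilon_Ln,
\]
where $\varepsilon_L=4L^{11}2^{-L}$. Letting $m\to\infty$ in Proposition~\ref{prop:code} gives
\[
R^*(G_0,\delta)\ge\log27+c_02^{-L}\quad\text{whenever }1-\delta\ge\varepsilon_L .
\]
Given $\delta<1$, take the least such $L$. Then $L=O\big(\log\frac2{1-\delta}\big)$, and $L\ge2$ since $\varepsilon_1=2$. By minimality $1-\delta<\varepsilon_{L-1}\le8L^{11}2^{-L}$, which proves \eqref{eq:C}. The remaining claims follow from Proposition~\ref{prop:theta}.
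\end{IEEEproof}

\section{Converse bounds}
For real $q\ge2$, let $A_{LP}(q,n,d)$ be the maximum of $\sum_wa_w$ over nonnegative sequences $a_0,\dots,a_n$ such that
\begin{equation}\label{eq:delsarte}
\begin{gathered}
a_0=1,\qquad a_w=0\quad(1\le w\le d),\\
b_\ell:=\sum_wa_wK^{(n)}_\ell(w)\ge0\quad(0\le\ell\le n).
\end{gathered}
\end{equation}
Put $R_{LP}(q,\delta)=\limsup_n\frac1n\log A_{LP}(q,n,\delta n)$. The inequality $R_{LP}\le R_{LP1}$ also holds for non-integer $q\ge2$; see \cite[Sec.~IV]{CDP}.

The proof in \cite{CDP} needs an eigenprojector of $G$ that is constant on the edges, and this is where edge-transitivity enters. We use the matrix $qI-B$ instead.

\begin{proposition}\label{prop:delsarte}
Let $B$ be a representation of $G$ of value $t$ with $B\preceq qI$, and let $C$ be a nonempty independent set of $G(n,d)$. Then the real numbers
\[
a_w=\frac1{|C|}\sum_{x,y\in C:\ d(x,y)=w}(B^{\otimes n})_{xy}
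\]
satisfy \eqref{eq:delsarte}, and $|C|\le t^nb_0=t^n\sum_wa_w$.
\end{proposition}
\begin{IEEEproof}
The first line of \eqref{eq:delsarte} is immediate. The matrix $B+z(qI-B)$ has diagonal entries $1+(q-1)z$ and off-diagonal entries $(1-z)B_{uv}$. Its $n$th tensor power vanishes on pairs at infinite distance. Therefore, with $\one_C$ the indicator vector of $C$,
\begin{align}
\sum_\ell b_\ell z^\ell&=\sum_wa_w(1-z)^w(1+(q-1)z)^{n-w}\label{eq:gen}\\
&=\frac1{|C|}\one_C^T\big(B+z(qI-B)\big)^{\otimes n}\one_C .\nonumber
\end{align}
Both $B$ and $qI-B$ are positive semidefinite, so every coefficient is nonnegative. Finally $B^{\otimes n}\succeq t^{-n}J^{\otimes n}$ gives $b_0\ge|C|/t^n$.
\end{IEEEproof}

\subsection{Bounds from Szegedy's function}
\begin{theorem}\label{thm:szegedy}
Every graph $G$ with at least one edge satisfies \eqref{eq:A}. If $G$ is vertex-transitive, then
\[
R^*(G,\delta)\le\log\theta_z(G)+R_{LP1}\Big(\frac g{\theta_z(G)},\delta\Big).
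\]
\end{theorem}
\begin{IEEEproof}
Let $B$ be a nonnegative representation of value $\theta_z(G)$. Let $\lambda$ be its largest eigenvalue and $f\ge0$ a corresponding unit eigenvector. Take vectors $e_v$ attaining $q=\chi_v(G)$. By the Schur product theorem,
\[
0\le\sum_{u,v}f_uf_vB_{uv}\langle e_u,e_v\rangle\le1-\frac{\lambda-1}{q-1}.
\]
So $\lambda\le q$ and Proposition~\ref{prop:delsarte} applies. All $a_w$ are nonnegative because $B$ is, and hence
\[
\alpha(G(n,d))\le\theta_z(G)^nA_{LP}(q,n,d).
\]
This gives \eqref{eq:A}. The second claim follows from \eqref{eq:products}.
\end{IEEEproof}

Without vertex-transitivity, $\chi_v$ can be much larger than $g/\theta_z$, as for a large clique together with many isolated vertices. We do not know whether $g/\theta_z$ can replace $\chi_v$ in \eqref{eq:A} at all distances. The next result shows that it does give the point from which the bound equals $\log\theta_z$. The proof rescales the representation to fit the composition of the code, in the manner of Sinkhorn \cite{Sinkhorn}.

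\begin{theorem}\label{thm:plotkin}
Every graph $G$ with at least one edge satisfies \eqref{eq:B}.
\end{theorem}
\begin{IEEEproof}
Note that $\theta_z(G)\le g-1$. Fix $1<q<g/\theta_z(G)$, so that $\delta>1-1/q$. It suffices to show that $R^*(G,\delta)\le\log(g/q)$. Let $C$ be a nonempty independent set of $G(n,\delta n)$. At the cost of a polynomial factor in $|C|$, we may assume that all its words have the same composition $P$. Let $B$ be a nonnegative representation of value $g/q$, restricted to the support of $P$.

For $z\in[0,1]$ put $M=(1-z)I+zB$, and let $f>0$ minimize
\[
f^TMf-2\sum_vP_v\log f_v .
\]
The minimum is attained, since $f^TMf\ge\|f\|^2$ for $f>0$. The minimizer satisfies $f_v(Mf)_v=P_v$, so $f^TMf=1$ and $f_v\le1$. Define
\[
q_v=P_v/f_v^2,\qquad p(z)=\prod_vq_v^{P_v}.
\]
The minimum equals $1+H(P)+\log p(z)$, where $H$ is the entropy. It is continuous in $z$ because the minimizers are bounded, and $p(0)=1$. If $p(1)\le q$ we take $z=1$. Otherwise we take $z$ with $p(z)=q$. In both cases $p(z)\le q$, and we claim that
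\begin{equation}\label{eq:mass}
\Sigma:=\sum_{x,y\in C}(M^{\otimes n})_{xy}\ge|C|^2(q/g)^n .
\end{equation}
In the first case this follows from $M\succeq(q/g)J$. In the second, the Cauchy--Schwarz inequality gives $M\succeq(Mf)(Mf)^T$. Since $(Mf)_v^2=P_vq_v$, every $x\in C$ satisfies
\[
\prod_i(Mf)_{x_i}=\big(qe^{-H(P)}\big)^{n/2}\ge(q/g)^{n/2},
\]
and \eqref{eq:mass} follows again.

The symmetric nonnegative matrix $\tilde M_{uv}=M_{uv}/\sqrt{q_uq_v}$ fixes the positive vector $(\sqrt{P_v})_v$. By the Perron--Frobenius theorem $\tilde M\preceq I$. Hence
\[
\sum_{i=1}^nM^{\otimes(i-1)}\otimes(I-\tilde M)\otimes M^{\otimes(n-i)}\succeq0 .
\]
The $(x,y)$ entry of this matrix is
\[
(M^{\otimes n})_{xy}\sum_{i=1}^n\Big(1\{x_i=y_i\}-\frac1{\sqrt{q_{x_i}q_{y_i}}}\Big).
\]
For $x,y\in C$, the arithmetic--geometric mean inequality gives $\sum_i(q_{x_i}q_{y_i})^{-1/2}\ge n/p(z)\ge n/q$. Moreover, distinct codewords with $(M^{\otimes n})_{xy}>0$ agree in at most $(1-\delta)n$ positions. Summing over $C\times C$ and dividing by $n$,
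\[
0\le|C|+(1-\delta)\Sigma-\Sigma/q .
\]
Together with \eqref{eq:mass}, this yields $|C|\le(g/q)^n/(\delta-1+1/q)$.
\end{IEEEproof}

\subsection{A bound from the Lov\'asz function}
With a signed representation the numbers $a_w$ may be negative. The constraints \eqref{eq:delsarte} nevertheless imply the hybrid Hamming--Singleton bound
\[
R_{HS}(q,\delta)=\begin{cases}\log q-H_q(\delta/2),&\delta\le2/q,\\(1-\delta)\log(q-1),&\delta\ge2/q.\end{cases}
\]
For Hamming spaces this bound comes from the optimal anticodes of Ahlswede and Khachatrian \cite{AK}; see \cite{Kaipa}.

\begin{theorem}\label{thm:lovasz}
Every graph $G$ with at least one edge satisfies
\[
R^*(G,\delta)\le\log\theta_L(G)+R_{HS}\big(\theta_L(\overline G),\delta\big).
\]
\end{theorem}
\begin{IEEEproof}
Put $q=\theta_L(\overline G)\ge2$ and $d=\lfloor\delta n\rfloor$. The number $q$ is the maximum of the largest eigenvalue over all representations of $G$ \cite{Lovasz}. So Proposition~\ref{prop:delsarte} applies to a representation of value $\theta_L(G)$, and it remains to bound $b_0$.

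By \eqref{eq:gen}, the polynomial $\sum_\ell b_\ell z^\ell-(1+(q-1)z)^n$ is divisible by $(1-z)^{d+1}$. Differentiating at $z=1$ shows that
\begin{equation}\label{eq:moments}
\sum_\ell b_\ell F(\ell)=\sum_\ell\binom n\ell(q-1)^\ell F(\ell)
\end{equation}
for every polynomial $F$ of degree at most $d$. Choose integers $0\le r\le k\le n$ with $n-k+2r\le d$, and put
\[
F(\ell)=\binom{n-\ell}{n-k}\Big(\sum_{j\le r}K^{(k)}_j(\ell)\Big)^2,\quad W=\sum_{j\le r}\binom kj(q-1)^j .
\]
Then $F\ge0$ on $\{0,\dots,n\}$ and $F(0)=\binom nkW^2$. We have $\binom n\ell\binom{n-\ell}{n-k}=\binom nk\binom k\ell$, so by the orthogonality of the Krawtchouk polynomials the right side of \eqref{eq:moments} is $\binom nkq^kW$. As all $b_\ell$ are nonnegative,
\[
b_0\le q^k/W .
\]

For $\delta\le2/q$ take $k=n$ and $r=\lfloor d/2\rfloor$. For $2/q<\delta<1$ take $r=\lfloor(n-d)/(q-2)\rfloor$ and $k=n-d+2r$. Then $k/n\to(1-\delta)q/(q-2)<1$ and $r/k\to1/q$, and the claim follows from
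\[
\log q-H_q(1/q)=\frac{q-2}{q}\log(q-1).
\]
For $\delta=1$ take $k=r=0$.
\end{IEEEproof}

\begin{remark}
By \eqref{eq:products} we have $\theta_L(\overline{G_0})=9$. Theorems~\ref{thm:ach} and~\ref{thm:lovasz} therefore give, for $2/9\le\delta<1$,
\[
\frac{c\,(1-\delta)}{\log^{11}\frac2{1-\delta}}\le R^*(G_0,\delta)-R^*(G_0,1)\le(1-\delta)\log8 .
\]
Thus the factor $1-\delta$ in \eqref{eq:D} cannot be replaced by $O((1-\delta)^{1+\gamma})$ for any $\gamma>0$. This holds even for vertex-transitive graphs with $\alpha=\theta_L$, and even if the implied constant may depend on the graph.
\end{remark}

\end{document}
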